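\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\FP}{\mathcal F^P}
\newcommand{\Wm}{{}^PW}
\newcommand{\eps}{\epsilon}
\newcommand{\Npos}{\mathbb N[v,v^{-1}]}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{Twisted parabolic filtrations of Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(W,S)$ be a Coxeter system and let $P$ be any parabolic subset of its root system. The associated reflection subgroup $W_P$ need not be conjugate to a standard parabolic subgroup. We show that every Soergel bimodule has a filtration indexed by $W_P\backslash W$ whose subquotients are Soergel bimodules for $W_P$ tensored with standard bimodules. Hence the Kazhdan--Lusztig basis acts positively on a twisted hybrid basis. This contains theorems of Xie--Zhou and of Gobet. We also prove inverse positivity when $P$ comes from reflection orders, which includes all half-spaces. In particular, Dyer's inverse positivity conjecture holds for every initial section of a reflection order.
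\end{abstract}
\maketitle

\section{Introduction}

The Hecke algebra $\cH$ of a Coxeter system $(W,S)$ has a standard basis $\{H_w\}$ and a Kazhdan--Lusztig basis $\{C_w\}$ \cite{KL79}. Elias and Williamson \cite{EW14} proved that $C_w$ expands positively in the standard basis, and that the inverse expansion is positive up to predictable signs. These results have been extended in two directions.

The first concerns the hybrid basis $\{C_xH_y\}$ attached to a standard parabolic subgroup $W_I$. For Weyl groups of symmetrizable Kac--Moody algebras, Grojnowski and Haiman \cite{GH07} showed that right multiplication by $C_w$ has a positive matrix in this basis. Xie and Zhou \cite{XZ26} constructed a parabolic filtration of Soergel bimodules and deduced that $C_w$ expands positively in the hybrid basis for every Coxeter group. The inverse statement was then proved by Gan, Xie and Zhou \cite{GXZ26}.

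The second concerns Dyer's twisted standard bases, which are attached to biclosed sets $A$ of positive roots. Gobet \cite{Gob17} proved that $C_w$ expands positively in each of them. The inverse statement is a conjecture of Dyer, recorded in the introduction of \cite{Gob17}. It is proved there when $A$ or its complement is finite.

For a Kac--Moody group and a cocharacter, Braden's hyperbolic localisation \cite{Bra03} combines the two kinds of filtration; see Williamson \cite[Section 6]{Wil20}. We give an algebraic theory which does this for every Coxeter group, and which needs no cocharacter.

Assume that $S$ is finite. Let $V$ be the real reflection faithful representation of \cite[Proposition 2.1]{Soe07}, with root system $\Phi=\Phi^+\sqcup\Phi^-\subset V^*$. Write $t_\gamma$ for the reflection in a root $\gamma$. A set $P\subseteq\Phi$ is \emph{closed} if it contains every root $a\alpha+b\beta$ with $\alpha,\beta\in P$ and $a,b>0$. It is \textbf{parabolic} if it is closed and $P\cup-P=\Phi$. In that case put
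\[
\Phi_P=P\cap-P,\qquad W_P=\langle t_\gamma:\gamma\in\Phi_P\rangle .
\]
The group $W_P$ has a canonical set $S_P$ of Coxeter generators. Let $\Wm$ be the set of shortest representatives of $W_P\backslash W$. There are two basic families of examples.
\begin{enumerate}[label=(\alph*)]
\item Every $\xi\in V$ gives a parabolic set $P_\xi=\{\alpha:\alpha(\xi)\ge0\}$. Dominant $\xi$ give the standard parabolic subgroups. Vectors outside the Tits cone and its negative give new subgroups. For example, if $W$ is an affine Weyl group and $\xi$ has level zero, then $W_P$ is the affine Weyl group of a Levi subgroup.
\item We call a parabolic set $Q$ with $\Phi_Q=\emptyset$ a \emph{Borel set}. The Borel sets are the sets $Q(A)=(\Phi^+\setminus A)\cup-A$ with $A\subseteq\Phi^+$ \emph{biclosed}, meaning that $A$ and $\Phi^+\setminus A$ are closed.
\end{enumerate}

\subsection{The twisted parabolic filtration theorem}

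Fix a parabolic set $P$. A prime marks objects attached to $(W_P,S_P)$. Thus $\cB$ and $\cB'$ are the categories of Soergel bimodules of $W$ and of $W_P$, both over $R=\operatorname{Sym}(V^*)$, with indecomposable objects $B_w$ and $B'_x$.

Let $\eps=\eps_P:\Phi\to\{1,0,-1\}$ be the odd function with values $1$, $0$, $-1$ on $P\setminus\Phi_P$, $\Phi_P$, $\Phi\setminus P$ respectively. Put
\[
\Inv(w)=\Phi^+\cap w\Phi^-,\qquad
\ell_P(w)=\sum_{\beta\in\Inv(w)}\eps(\beta),\qquad
\Delta^P_y=R_y[-\ell_P(y)],
\]
where $R_y$ is the standard bimodule. The function $\ell_P$ is constant on each coset $W_Pw$ (Lemma \ref{lem:length}). The relations $W_Pw<W_Ptw$, for reflections $t$ with $\ell_P(w)<\ell_P(tw)$, therefore generate a partial order on cosets. We transfer it to $\Wm$ and denote it by $\le_P$.

For $U\subseteq W$, let $\Gamma_UM$ consist of the elements of a bimodule $M$ supported on the union of the graphs $\Gr(w)=\{(w\xi,\xi):\xi\in V\}$ with $w\in U$. For $y\in\Wm$ set
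\[
U_y=\bigcup_{z\ge_Py}W_Pz,\qquad U_y^+=U_y\setminus W_Py,\qquad G_y(M)=\Gamma_{U_y}M/\Gamma_{U_y^+}M .
\]

\begin{theorem}\label{thm:main}
Let $P$ be any parabolic set. Let $M\in\cB$, or more generally let $M=N\otimes_R\Delta^P_u\otimes_RB$ with $N\in\cB'$, $u\in\Wm$ and $B\in\cB$.
\begin{enumerate}
\item Only finitely many $G_y(M)$ are nonzero. Listed in any decreasing order for $\le_P$, they are the subquotients of a filtration of $M$.
\item There are unique integers $m_{x,y,n}\ge0$, almost all zero, such that
\[
G_y(M)\cong\bigoplus_{x\in W_P,\ n\in\mathbb Z}\bigl((B'_x\otimes_R\Delta_y^P)[n]\bigr)^{\oplus m_{x,y,n}} .
\]
\end{enumerate}
\end{theorem}

For $P=P_\xi$ with $\xi$ dominant, this is \cite[Theorem 1.1]{XZ26}. For Borel sets it gives the filtrations of \cite{Gob17}.

As in \cite{Soe07,XZ26}, the proof tensors with one $B_s$ at a time, and as in \cite{XZ26} the key point is that a certain extension splits over $R\otimes R^s$. Xie and Zhou prove this using a suitable $W_I$-invariant linear form. We have no such form in general, and use adjunction and the function $\ell_P$ instead.

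\subsection{Positivity and inverse positivity}

For a Borel set $Q$ and $w=s_1\cdots s_n$, Dyer's twisted standard basis element is
\begin{equation}\label{eq:twisted}
H^Q_w=H_{s_1}^{\eta_1}\cdots H_{s_n}^{\eta_n},\qquad \eta_i=\eps_Q(s_1\cdots s_{i-1}\alpha_{s_i}).
\end{equation}
The parabolic set $P$ contains the two Borel sets $P^\pm=(P\setminus\Phi_P)\cup(\Phi_P\cap\Phi^\pm)$. Let $h'_{a,x}$ be the Kazhdan--Lusztig polynomials of $W_P$. We define the \textbf{twisted hybrid basis} of $\cH$ by
\[
C^P_{x,y}=\sum_{a\in W_P}h'_{a,x}\,H^{P^+}_{ay}\qquad(x\in W_P,\ y\in\Wm).
\]
For $P=P_\xi$ with $\xi$ dominant, $C^P_{x,y}=C_xH_y$.

\begin{corollary}\label{cor:pos}
For every parabolic set $P$, all $x\in W_P$, $y\in\Wm$ and $w\in W$,
\[
C^P_{x,y}\,C_w\in\sum_{a\in W_P,\ z\in\Wm}\Npos\,C^P_{a,z}.
\]
In particular $C_w$ expands positively in the twisted hybrid basis.
\end{corollary}

A \emph{reflection order} is a total order on $\Phi^+$ in which every root $a\alpha+b\beta$ with $a,b>0$ lies between $\alpha$ and $\beta$. Its \emph{initial sections} are its down-sets, and they are biclosed. We call $P$ \textbf{ordered} if each of $\Phi^+\setminus P^+$ and $\Phi^+\setminus P^-$ is an initial section of some reflection order.

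\begin{theorem}\label{thm:inverse}
\leavevmode
\begin{enumerate}
\item If $P$ is ordered, then $C^P_{x,y}$ is the class of a linear complex of Soergel bimodules, and
\[
C^P_{x,y}\in\sum_{w\in W}(-1)^{\ell(xy)-\ell(w)}\,\Npos\,C_w .
\]
\item The set $P_\xi$ is ordered for every $\xi\in V$. If $|S|\le3$, every parabolic set is ordered.
\end{enumerate}
\end{theorem}

For dominant $\xi$ we recover the positivity assertion of \cite{GXZ26}. For Borel sets, (i) is Dyer's inverse positivity conjecture for all initial sections, up to the usual symmetries of $\cH$.

Theorem \ref{thm:main} and Corollary \ref{cor:pos} hold for every $P$. We have not been able to remove the hypothesis in Theorem \ref{thm:inverse}(i). It would always hold if every biclosed set were an initial section, which is an older conjecture of Dyer \cite[2.2]{Dye19}.

Section \ref{sec:prelim} lists the results that we quote. Sections \ref{sec:sets}--\ref{sec:subq} prove Theorem \ref{thm:main}. Section \ref{sec:pos} proves Corollary \ref{cor:pos} and extends an inequality of Billey and Braden to all Coxeter groups. Section \ref{sec:inv} proves Theorem \ref{thm:inverse}.

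\subsection*{AI disclosure}
This paper was written by an AI system and has not been refereed.

\section{Soergel bimodules}\label{sec:prelim}

\subsection{Hecke algebra and standard bimodules}

We normalise $\cH$ by $H_s^2=1+(v^{-1}-v)H_s$. Then $C_s=H_s+v=H_s^{-1}+v^{-1}$, and $C_w=\sum_uh_{u,w}H_u$ with $h_{u,w}\in v\mathbb Z[v]$ for $u<w$.

Bimodules are graded, with $V^*$ in degree $2$ and $M[n]_d=M_{d+n}$. We write $MN$ for $M\otimes_RN$. The bimodule $R_w$ is the ring of functions on $\Gr(w)$, and $B_s=R\otimes_{R^s}R[1]$. The following facts hold for any Coxeter system with a real reflection faithful representation \cite[Sections 4--6]{Soe07}.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item $\cB$ is Krull--Schmidt, with indecomposable objects $B_w[n]$. There is a ring isomorphism $\ch$ from its split Grothendieck ring to $\cH$, with $\ch B_s=C_s$ and $\ch R[1]=v$.
\item For $B\in\cB$, the bimodule $\Gamma_{\{e\}}B$ is a sum of shifts of $R$. The quotient $B/\Gamma_{\{e\}}B$ has a finite filtration by shifts of $R_w$ with $w\ne e$.
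\item There are exact sequences
\[
0\to R_s[-1]\to B_s\to R[1]\to0,\qquad 0\to R[-1]\to B_s\to R_s[1]\to0 .
\]
\item If $u\neq w$ and $uw^{-1}$ is not a reflection, then $\Ext^1(R_w,R_u)=0$ in all degrees. Every extension between shifts of $R_w$ and $R_{ws}$ splits as a sequence of $(R,R^s)$-bimodules.
\end{enumerate}
For (S4), see \cite[Lemma 5.8]{Soe07} and \cite[Lemma 4.2]{XZ26}.

\subsection{Rouquier complexes}

Let $K=K^b(\cB)$, with cohomological shift $\Sigma$. The complexes
\[
F_s=(B_s\to R[1]),\qquad F_s^{-1}=(R[-1]\to B_s),
\]
with $B_s$ in degree $0$, are mutually inverse and satisfy the braid relations in $K$ \cite{Rou06}. Their classes are $H_s^{\pm1}$. Let $F_w^\pm$ be the product of the $F_s^{\pm1}$ along a reduced word for $w$. For $w\ne e$ we have $\Hom_K(R,\Sigma^iF_w^-[n])=0$ for all $i,n$ \cite{LW14}.

Every object of $K$ has a unique minimal complex, which is a direct summand of each complex representing it \cite[Section 6.1]{EW14}. A complex is \emph{linear} if its term in degree $i$ is a sum of bimodules $B_z[i]$, for all $i$.

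\begin{theorem}[Elias--Williamson]\label{thm:EW}
Let $V$ be a real reflection faithful representation of a Coxeter system. Suppose that some $\rho\in V^*$ satisfies $(w\rho)(\alpha_s^\vee)>0\Leftrightarrow sw>w$ for all $w$ and $s$.
\begin{enumerate}
\item $\ch B_w=C_w$.
\item The minimal complex of $F_w^\pm$ is linear. It has $B_w$ in degree $0$, and its other terms lie in degrees $\pm i$ with $i>0$ and involve only $B_z$ with $z<w$.
\end{enumerate}
\end{theorem}

These are \cite[Theorems 1.1 and 6.9]{EW14}, the case of $F_w^-$ following by duality. That paper fixes one representation, but its proof uses only the stated properties. See \cite[\S0.2 and Part 2]{Ric17}, where (i) is presented for reflection faithful representations satisfying a positivity condition. Part (ii) is deduced in \cite{EW14} from (i) and \cite{LW14}.

\subsection{Reflection subgroups}\label{sec:refl}

Let $W'$ be a reflection subgroup of $W$, and let $\Phi'$ be the set of roots of the reflections in $W'$. We use the following results of Deodhar and Dyer \cite{Deo89,Dye90}.

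The reflections $t\in W'$ which make only one root of $\Phi'\cap\Phi^+$ negative form a set $S'$ of Coxeter generators. The reflections of $(W',S')$ are the reflections of $W$ that lie in $W'$. Every root in $\Phi'\cap\Phi^+$ is a nonnegative combination of the positive roots $\alpha_t$ with $t\in S'$, and likewise for coroots. For $a\in W'$ and $t\in S'$, we have $at>a$ in $W'$ if and only if $a\alpha_t\in\Phi^+$. The shortest element of a coset $W'w$ is its unique element $y$ with $y^{-1}(\Phi'\cap\Phi^+)\subseteq\Phi^+$.

So $V$ is reflection faithful for $W'$, and any $\rho$ which is positive on the simple coroots of $W$ satisfies the hypothesis of Theorem \ref{thm:EW} for $W'$. Everything quoted above therefore applies to $(W',S')$ acting on $V$. The set $S'$ may be infinite. This is harmless, since each object involves only finitely many generators.

\section{Parabolic sets and twisted filtrations}\label{sec:sets}

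\subsection{The twisted length}

Let $\gamma=a\alpha+b\beta$ be a relation among roots, with $a,b>0$. Then
\begin{equation}\label{eq:convex}
\eps(\alpha),\eps(\beta)\ge0\ \Longrightarrow\ \eps(\gamma)\ge0,\quad\text{with equality only if }\eps(\alpha)=\eps(\beta)=0 .
\end{equation}
Indeed, if $-\gamma\in P$ then $-a\alpha=-\gamma+b\beta$ gives $-\alpha\in P$, and similarly $-\beta\in P$. It follows that $\Phi\setminus P$ and $P^\pm$ are closed.

In particular, if $Q$ is a Borel set then $\Phi^+\setminus Q$ is biclosed. Conversely, let $A$ be biclosed. If $Q(A)$ were not closed, three of its roots would satisfy a linear relation with positive coefficients. Two of them would lie in $\Phi^+\setminus A$ and one in $-A$, or the other way round. Both cases contradict biclosedness. This justifies example (b).

For Borel sets, part (ii) of the next lemma is due to Dyer and Edgar \cite{Dye92,Edg07}.

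\begin{lemma}\label{lem:length}
\leavevmode
\begin{enumerate}
\item The function $\eps$ is $W_P$-invariant.
\item If $\gamma\in\Phi$ and $w^{-1}\gamma\in\Phi^+$, then $\ell_P(t_\gamma w)-\ell_P(w)$ has sign $\eps(\gamma)$.
\item The function $\ell_P$ is constant on each coset $W_Pw$, and $t_\gamma\in W_P$ if and only if $\gamma\in\Phi_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\pm\gamma\in P$ and $\alpha\in P$, then $t_\gamma\alpha\in\alpha+\mathbb R\gamma$ lies in $P$.

(ii) The sets $\Inv(ws)$ and $\Inv(w)$ differ by the one root $\pm w\alpha_s$, and
\begin{equation}\label{eq:step}
\ell_P(ws)=\ell_P(w)+\eps(w\alpha_s).
\end{equation}
Hence $\ell_P(wu)=\ell_P(w)+\ell_{w^{-1}P}(u)$. Since $t_\gamma w=wt_{w^{-1}\gamma}$, we may assume that $w=e$ and $\gamma\in\Phi^+$.

The map $\beta\mapsto\beta^*=-t_\gamma\beta$ is an involution of $\Inv(t_\gamma)$ fixing $\gamma$, and $\beta+\beta^*$ is a positive multiple of $\gamma$. Suppose that $\eps(\gamma)=1$. By \eqref{eq:convex} applied to $-\beta$ and $-\beta^*$, one of $\eps(\beta),\eps(\beta^*)$ equals $1$. Thus $2\ell_P(t_\gamma)=\sum_\beta(\eps(\beta)+\eps(\beta^*))$ is a sum of nonnegative terms, and the term $\beta=\gamma$ is positive. The case $\eps(\gamma)=-1$ follows on replacing $P$ by $-P$. If $\eps(\gamma)=0$, every term vanishes by (i).

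(iii) This follows from (ii).
\end{proof}

\begin{lemma}\label{lem:cases}
Let $y\in\Wm$ and $s\in S$. If $\eps(y\alpha_s)=0$, then $ys=ty$ with $t\in S_P$ and $\alpha_t=y\alpha_s$. Otherwise $ys\in\Wm$.
\end{lemma}
\begin{proof}
We have $y^{-1}(\Phi_P\cap\Phi^+)=y^{-1}\Phi_P\cap\Phi^+$, and $s$ permutes $\Phi^+\setminus\{\alpha_s\}$. If $\alpha_s\in y^{-1}\Phi_P$, then $y\alpha_s$ is the only root of $\Phi_P\cap\Phi^+$ made negative by $ysy^{-1}$. If not, then $sy^{-1}(\Phi_P\cap\Phi^+)\subseteq\Phi^+$.
\end{proof}

\subsection{Filtrations by layers}

For $y\in\Wm$, a \emph{$y$-layer} is a bimodule isomorphic to $N\Delta_y^P$ with $N\in\cB'$, possibly zero. By (S2) it is filtered by shifts of $R_w$ with $w\in W_Py$. A list of distinct elements $y_1,\dots,y_m\in\Wm$ is \emph{decreasing} if $y_i>_Py_j$ implies $i<j$. An \emph{upper set} is a union of cosets which is closed upwards.

Let $\FP$ be the category of bimodules with a filtration $0=M_0\subseteq\dots\subseteq M_m=M$ in which $M_j/M_{j-1}$ is a $y_j$-layer, for some decreasing list.

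\begin{lemma}\label{lem:layers}
Let $M\in\FP$, with a filtration as above.
\begin{enumerate}
\item $M_j=\Gamma_{W_Py_1\cup\dots\cup W_Py_j}M$. Such a filtration exists for every decreasing list containing $y_1,\dots,y_m$.
\item If $U'\subset U$ are upper sets with $U\setminus U'=W_Py$, inclusion induces an isomorphism $G_y(M)\cong\Gamma_UM/\Gamma_{U'}M$. In particular $G_y(M)$ is the $y$-layer of $M$.
\item $\FP$ is closed under shifts, finite direct sums and direct summands.
\end{enumerate}
\end{lemma}
\begin{proof}
The support of a nonzero element of $M/M_j$ contains some $\Gr(w)$ with $w\in W_Py_i$ and $i>j$. This gives the formula for $M_j$.

By Lemma \ref{lem:length}, no element of one coset is a reflection times an element of an incomparable coset. So by (S4), an extension between layers with incomparable labels is a direct sum, and two such adjacent layers can be exchanged. Any two decreasing orderings of a finite set are related by such exchanges. Inserting zero layers where needed, we obtain (i).

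For (ii), pass from $(U_y,U_y^+)$ to $(U,U')$ by adding the finitely many relevant cosets one at a time, larger ones first. Each is incomparable with $W_Py$, so each step is one of the above exchanges and induces an isomorphism.

For (iii), use a common list. The functors $\Gamma_U$ are additive, and a summand of a $y$-layer is a $y$-layer.
\end{proof}

We thus have additive functors
\[
L_y:\FP\to\cB',\qquad L_y(M)=G_y(M)R_{y^{-1}}[\ell_P(y)],
\]
with $G_y(M)=L_y(M)\Delta_y^P$.

\section{Extensions between adjacent cosets}

Fix $s\in S$ and put $m_s(w)=\ell_P(w)+\ell_P(ws)$. This function is constant on each double coset $W_Pw\langle s\rangle$.

\begin{lemma}\label{lem:blocks}
Let $t$ be a reflection with $\ell_P(w)<\ell_P(tw)$. Then either $tw=ws$ or $m_s(w)<m_s(tw)$.
\end{lemma}
\begin{proof}
Write $t=t_\gamma$ with $w^{-1}\gamma\in\Phi^+$. Then $\eps(\gamma)=1$ by Lemma \ref{lem:length}(ii). If $w^{-1}\gamma=\alpha_s$, then $tw=ws$. Otherwise $(ws)^{-1}\gamma\in\Phi^+$, and the same lemma gives $\ell_P(ws)<\ell_P(tws)$.
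\end{proof}

\begin{proposition}\label{prop:split}
Let $y\in\Wm$ with $\eps(y\alpha_s)=1$, and put $z=ys$. For $N_0,N_1\in\cB'$, every exact sequence
\[
0\to N_1R_z\to E\to N_0R_y\to0
\]
splits as a sequence of $(R,R^s)$-bimodules.
\end{proposition}
\begin{proof}
We must show that the restriction map
\[
\Ext^1_{R\otimes R}(N_0R_y,N_1R_z)\to\Ext^1_{R\otimes R^s}(N_0R_y,N_1R_z)
\]
is zero in all degrees. By additivity we may assume that $N_0$ is a product of bimodules $B'_t$ with $t\in S_P$.

The functor $B'_t\otimes_R-$ is exact and self-adjoint, both on $(R,R)$-bimodules and on $(R,R^s)$-bimodules. In both cases the unit and counit come from the same maps $R\to B'_tB'_t\to R$, so the adjunction commutes with restriction. Moving the factors of $N_0$ to the second argument, we may assume that $N_0=R$.

Let $a\in W_P$. We have $\ell_P(az)=\ell_P(y)+1$ and $m_s(az)=m_s(y)$. If $azy^{-1}$ is a reflection, Lemma \ref{lem:blocks} gives $az=ys$, that is, $a=e$. So $\Ext^1(R_y,R_{az})=0$ for $a\ne e$, by (S4). Now (S2), applied to $W_P$, gives
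\[
\Ext^1_{R\otimes R}\bigl(R_y,(N_1/\Gamma_{\{e\}}N_1)R_z\bigr)=0 .
\]
Hence every class in $\Ext^1(R_y,N_1R_z)$ comes from $\Ext^1(R_y,(\Gamma_{\{e\}}N_1)R_z)$. The second argument here is a sum of shifts of $R_{ys}$, so these classes restrict to zero by (S4).
\end{proof}

\section{Parabolic subquotients of Soergel bimodules}\label{sec:subq}

\begin{proposition}\label{prop:stable}
If $M\in\FP$ and $s\in S$, then $MB_s\in\FP$. Moreover, for $y\in\Wm$ the following hold, naturally in $M$.
\begin{enumerate}
\item If $ys=ty$ with $t\in S_P$, then $L_y(MB_s)\cong L_y(M)B'_t$. The maps $R[-1]\to B_s\to R[1]$ induce the maps $R[-1]\to B'_t\to R[1]$, up to nonzero scalars.
\item If $\eps(y\alpha_s)=1$ and $z=ys$, there are exact sequences
\begin{gather}
0\to L_z(M)\to L_y(MB_s)\to L_y(M)[1]\to0,\label{eq:low}\\
0\to L_z(M)[-1]\to L_z(MB_s)\to L_y(M)\to0,\label{eq:high}
\end{gather}
which split for each $M$. The surjection in \eqref{eq:low} is induced by $B_s\to R[1]$, and the injection in \eqref{eq:high} by $R[-1]\to B_s$.
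\end{enumerate}
\end{proposition}
\begin{proof}
List the double cosets $W_Pw\langle s\rangle$ which meet the support of $M$ in order of weakly decreasing $m_s$. Within a double coset containing two cosets, put the larger one first. By Lemma \ref{lem:blocks} this is a decreasing list.

Group the corresponding filtration of $M$ by double cosets. Since $-\otimes_RB_s$ is exact, $MB_s$ is filtered by the bimodules $EB_s$, where $E$ runs over the grouped subquotients. It suffices to filter each $EB_s$ by layers in the same order. Lemma \ref{lem:layers} then identifies these layers with the $G_y(MB_s)$. The identification is natural, because all the filtrations are defined by supports.

(i) Here $E=G_y(M)$. Both $R_yB_s$ and $B'_tR_y$ are the ring of functions on $\Gr(y)\cup\Gr(ys)$, shifted by $[1]$. So $EB_s\cong L_y(M)B'_t\Delta_y^P$. The maps in (S3) are unique up to scalars in their degrees, which gives the second assertion.

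(ii) Here we have $0\to G_z(M)\to E\to G_y(M)\to0$. The functor $-\otimes_RB_s=-\otimes_{R^s}R[1]$ factors through restriction to $R^s$. So by Proposition \ref{prop:split}, the sequence
\begin{equation}\label{eq:EBs}
0\to G_z(M)B_s\to EB_s\to G_y(M)B_s\to0
\end{equation}
splits. Since $\ell_P(z)=\ell_P(y)+1$, (S3) gives exact sequences
\begin{gather*}
0\to L_y(M)\Delta_z^P\to G_y(M)B_s\to L_y(M)\Delta_y^P[1]\to0,\\
0\to L_z(M)\Delta_z^P[-1]\to G_z(M)B_s\to L_z(M)\Delta_y^P\to0 .
\end{gather*}
Thus $EB_s$ has a $z$-layer as a submodule and a $y$-layer as the quotient. Applying $L_y$ and $L_z$ to the split sequence \eqref{eq:EBs} gives \eqref{eq:low} and \eqref{eq:high}, with the stated maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every layer $N\Delta_u^P$, and in particular $R$, lies in $\FP$. By Proposition \ref{prop:stable} and Lemma \ref{lem:layers}(iii), $\FP$ is stable under right tensoring with any object of $\cB$. Part (i) now follows from Lemma \ref{lem:layers}. Part (ii) is the Krull--Schmidt decomposition of $L_y(M)$ in $\cB'$.
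\end{proof}

\section{The positivity theorem}\label{sec:pos}

\subsection{The twisted hybrid basis}\label{sec:hybrid}

Let $Q$ be a Borel set. We recall Dyer's observation that the signed word in \eqref{eq:twisted} defines an element of the braid group which depends only on $w$ (see \cite[Section 3.2]{Gob17}). The word for $w$ need not be reduced.

Indeed, a subword $ss$ receives opposite signs. The roots attached to one side of a braid relation lie in angular order in an open half-plane, so their signs change at most once. The other side has the same roots in reverse order. The two signed words then agree by a rearrangement of the braid relation.

The elements $H_w^Q$ are unitriangular with respect to the standard basis, so they form a basis. They satisfy
\begin{equation}\label{eq:HQ}
H^Q_wC_s=H^Q_{ws}+v^{\eps_Q(w\alpha_s)}H_w^Q .
\end{equation}
For $y\in\Wm$, define a linear map $\iota_y:\cH'\to\cH$ by $\iota_y(H'_a)=H^{P^+}_{ay}$. Then $\cH=\bigoplus_y\iota_y(\cH')$, and the elements $C^P_{x,y}=\iota_y(C'_x)$ form a basis.

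If $ys=ty$, then $ay\alpha_s=a\alpha_t$ lies in $P^+$ exactly when $at>a$ in $W_P$. Otherwise $\eps_{P^+}(ay\alpha_s)=\eps(y\alpha_s)$, by Lemma \ref{lem:length}(i). So \eqref{eq:HQ} gives, for $h\in\cH'$,
\begin{equation}\label{eq:iota}
\iota_y(h)C_s=\begin{cases}\iota_y(hC'_t)&\text{if }ys=ty,\ t\in S_P,\\
\iota_{ys}(h)+v^{\eps(y\alpha_s)}\iota_y(h)&\text{if }ys\in\Wm .\end{cases}
\end{equation}
These formulas commute with left multiplication of $h$ by $\cH'$. Hence $\iota_e$ is an embedding of algebras, and $C^P_{x,y}=\iota_e(C'_x)H_y^{P^+}$.

\begin{proof}[Proof of Corollary \ref{cor:pos}]
For $M\in\FP$ put $\ch_P(M)=\sum_y\iota_y(\ch L_y(M))$. Proposition \ref{prop:stable} and \eqref{eq:iota} give $\ch_P(MB_s)=\ch_P(M)C_s$. The classes of shifted products of the $B_s$ span the Grothendieck group of $\cB$. Therefore
\begin{equation}\label{eq:char}
\ch_P(MB)=\ch_P(M)\ch(B)\qquad(M\in\FP,\ B\in\cB).
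\end{equation}
Apply Theorem \ref{thm:EW}(i) to $W$ and to $W_P$. We obtain
\[
C^P_{x,y}C_w=\ch_P(B'_x\Delta_y^PB_w)=\sum_{a,z,n}m_{a,z,n}\,v^n\,C^P_{a,z},
\]
where the $m_{a,z,n}$ are the multiplicities in Theorem \ref{thm:main}. Finally, $C^P_{e,e}=1$.
\end{proof}

\subsection{Lower bounds for Kazhdan--Lusztig polynomials}

For finite Weyl groups, the next inequality is the main theorem of Billey and Braden \cite{BB03}.

\begin{corollary}
Let $P$ be parabolic, $w\in W$, $y\in\Wm$ and $a\in W_P$. Let $X$ be the set of maximal elements of $\{x\in W_P:xy\le w\}$ for the Bruhat order of $W_P$. Then
\[
h_{ay,w}(1)\ge\sum_{x\in X}h_{xy,w}(1)\,h'_{a,x}(1).
\]
\end{corollary}
\begin{proof}
Specialising Corollary \ref{cor:pos} at $v=1$ gives integers $p_x\ge0$ such that $h_{by,w}(1)=\sum_xp_xh'_{b,x}(1)$ for all $b\in W_P$. Hence $p_x=0$ unless $xy\le w$. It follows that $p_x=h_{xy,w}(1)$ for $x\in X$. Take $b=a$ and discard the other terms.
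\end{proof}

Such positivity fails for general reflection subgroups. In type $B_2$, let $W'=\langle s,tst\rangle$. At $v=1$, the part of $C_{tst}$ supported on $W'$ is $e+s+tst=C'_s+C'_{tst}-C'_e$.

\section{The inverse positivity theorem}\label{sec:inv}

For a Borel set $Q$, let $F_w^Q\in K$ be obtained from \eqref{eq:twisted} by replacing each $H_s$ with $F_s$. By Section \ref{sec:hybrid} it is independent of the word, up to isomorphism. Thus
\[
F^Q_{ws}\cong F_w^QF_s^{\eps_Q(w\alpha_s)} .
\]
We will use the distinguished triangles
\begin{equation}\label{eq:tri}
F_s\to B_s\to R[1]\to\Sigma F_s,\qquad R[-1]\to B_s\to F_s^{-1}\to\Sigma R[-1].
\end{equation}

\subsection{Complexes supported on one coset}

In this subsection $P$ is an arbitrary parabolic set. Applied termwise, $L_y$ is a triangulated functor $K\to K'=K^b(\cB')$.

\begin{lemma}\label{lem:LF}
Let $X\in K$, $y\in\Wm$ and $s\in S$. There are the following natural isomorphisms.
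\begin{enumerate}
\item If $ys=ty$ with $t\in S_P$, then $L_y(XF_s^{\pm1})\cong L_y(X)(F'_t)^{\pm1}$.
\item If $\eta=\eps(y\alpha_s)\ne0$, then $L_y(XF_s^\eta)\cong L_{ys}(X)$.
\item If $\eta=\eps(y\alpha_s)\ne0$ and $L_{ys}(X)=0$, then $L_{ys}(XF_s^\eta)\cong L_y(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Proposition \ref{prop:stable}(i). For a complex $X$, the sequences \eqref{eq:low} and \eqref{eq:high} are termwise split sequences of complexes.

If $\eta=1$, then $L_y(XF_s)$ is the total complex of the surjection in \eqref{eq:low}, so it is homotopy equivalent to the kernel. If $\eta=-1$, use the injection in \eqref{eq:high} in the same way, with $y$ and $z$ interchanged. This proves (ii).

In (iii), the triangles \eqref{eq:tri} give $L_{ys}(XF_s^\eta)\cong L_{ys}(XB_s)$. The other of the two sequences identifies this with $L_y(X)$.
\end{proof}

In particular, for $u,us\in\Wm$ and $\eta=\pm1$,
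\begin{equation}\label{eq:support}
L_u(XF_s^\eta)\ne0\ \Longrightarrow\ L_{us}(X)\ne0,\ \text{ or }\ \bigl(L_u(X)\ne0\text{ and }\eps(u\alpha_s)=-\eta\bigr).
\end{equation}
Induction along a word for $ay$, using Lemma \ref{lem:LF} and \eqref{eq:support}, now gives
\begin{equation}\label{eq:LFw}
L_y(F^{P^\pm}_{ay})\cong F'^{\,\pm}_a,\qquad L_u(F^{P^\pm}_{ay})=0\quad(u\ne y)
\end{equation}
for $a\in W_P$ and $y,u\in\Wm$. For Borel sets, this is the Libedinsky--Williamson formula \cite{LW14} in the twisted form given in \cite{Gob17}.

\begin{lemma}\label{lem:orth}
Let $Q$ be a Borel set and let $w\ne e$ satisfy $\ell_Q(w)\le0$. Then $\Hom_K(R,\Sigma^iF_w^Q[n])=0$ for all $i,n$.
\end{lemma}
\begin{proof}
In this proof, $L_u$ denotes the functor attached to the parabolic set $\Phi^-$. Then $L_e=\Gamma_{\{e\}}$, so by (S2) the groups in question form the cohomology of $L_e(F_w^Q)$. It therefore suffices to prove, for all $u,w\in W$, that
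\[
L_u(F_w^Q)\ne0\ \Longrightarrow\ u=w\ \text{ or }\ \ell_Q(wu^{-1})>0 .
\]
This is clear for $w=e$. Assume it for $w$, put $\eta=\eps_Q(w\alpha_s)$, and suppose that $L_u(F^Q_{ws})\ne0$. We apply \eqref{eq:support}.

If $L_{us}(F_w^Q)\ne0$, we are done, because $(ws)u^{-1}=w(us)^{-1}$. Otherwise $L_u(F_w^Q)\ne0$ and $\eta u\alpha_s\in\Phi^+$. Put $g=wu^{-1}$ and $\gamma=\eta w\alpha_s\in Q$. Then $g^{-1}\gamma\in\Phi^+$ and $t_\gamma g=wsu^{-1}$. Lemma \ref{lem:length}(ii) gives $\ell_Q(wsu^{-1})>\ell_Q(g)\ge0$.
\end{proof}

\begin{proposition}\label{prop:J}
For each $y\in\Wm$ there is a fully faithful triangulated functor $J_y:K'\to K$, commuting with grading shifts, such that
\[
J_y(F'^{\,\pm}_a)\cong F_{ay}^{P^\pm}\qquad(a\in W_P).
\]
The class of $J_y(B'_x)$ in $\cH$ is $C^P_{x,y}$.
\end{proposition}
\begin{proof}
Let $\cT_y^\pm\subseteq K$ be the strictly full triangulated subcategory generated by the $F_w^{P^\pm}[n]$ with $w\in W_Py$. By \eqref{eq:LFw}, $L_u$ vanishes on it for $u\ne y$.

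If $\eta=\eps(y\alpha_s)\ne0$, tensoring with $F_s^\eta$ carries the generators of $\cT_y^\pm$ onto those of $\cT_{ys}^\pm$. If $\eps(y\alpha_s)=0$, then \eqref{eq:tri} places $F_w^{P^\pm}B_s$ in a triangle with $F_{ws}^{P^\pm}$ and a grading shift of $F_w^{P^\pm}$. In that case $\cT^\pm_y$ is stable under tensoring with $B_s$, hence with both $F_s$ and $F_s^{-1}$. Starting from $R$ and following a word for $w\in W_Py$, we find that $F_w^{P^\mp}\in\cT_y^\pm$. So $\cT_y^+=\cT_y^-$, and we call this category $\cT_y$.

We claim that $L_y:\cT_y\to K'$ is fully faithful. By the five lemma it suffices to consider morphisms from $F_{ay}^{P^+}$ to an arbitrary object of $\cT_y$. By the previous paragraph, tensoring with $F^{P^+}_{ay}$ is an equivalence $\cT_e\to\cT_y$. By Lemma \ref{lem:LF}, there is a natural isomorphism
\[
L_y(XF_{ay}^{P^+})\cong L_e(X)F'^{\,+}_a\qquad(X\in\cT_e),
\]
and $F'^{\,+}_a$ is invertible. So it suffices to consider morphisms from $R$ to objects of $\cT_e$. By the five lemma again, we only need the maps
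\[
\Hom_K(R,\Sigma^iF_b^{P^-}[n])\to\Hom_{K'}(R,\Sigma^iF'^{\,-}_b[n])\qquad(b\in W_P)
\]
to be bijective. This is clear for $b=e$. For $b\ne e$ we have
\[
\ell_{P^-}(b)=\ell_P(b)-|\Inv(b)\cap\Phi_P|<0,
\]
since $\ell_P(b)=0$. So the source vanishes by Lemma \ref{lem:orth}, and the target vanishes by \cite{LW14}. This proves the claim.

The essential image of $L_y$ is a triangulated subcategory containing all $F'^{\,+}_a[n]$. By Theorem \ref{thm:EW}(ii) and induction on $x$, it contains every $B'_x[n]$, so it is all of $K'$. Let $J_y$ be the inverse equivalence followed by the inclusion of $\cT_y$ in $K$.

Finally, \eqref{eq:char} with $M=R$ shows that the class of any $X\in K$ is $\sum_u\iota_u(\ch L_uX)$. For $X=J_y(B'_x)$ this equals $\iota_y(C'_x)$.
\end{proof}

\subsection{Linearity}

Let $K^{\le0}$ (respectively $K^{\ge0}$) consist of the objects represented by a complex whose term in degree $i$ is a sum of $B_z[n]$ with $n\ge i$ (respectively $n\le i$). Both classes are closed under extensions. The class $K^{\le0}$ is stable under $\Sigma^j[n]$ for $j+n\ge0$, and $K^{\ge0}$ is stable under it for $j+n\le0$. An object lies in both classes exactly when its minimal complex is linear. We then call the object linear.

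Suppose that $X,Y\in K$ and that $XY$ is linear. Passing through $XB_sY$ by means of the two triangles \eqref{eq:tri}, we get
\begin{equation}\label{eq:flip}
\begin{aligned}
XF_sY\in K^{\le0}\ &\Longrightarrow\ XF_s^{-1}Y\in K^{\le0},\\
XF_s^{-1}Y\in K^{\ge0}\ &\Longrightarrow\ XF_sY\in K^{\ge0}.
\end{aligned}
\end{equation}
The next proof changes signs one at a time along a reflection order. It is modelled on Dyer's formula for $R$-polynomials \cite{Dye93}.

\begin{proposition}\label{prop:sweep}
If $A$ is an initial section of a reflection order $\prec$, then $F_w^{Q(A)}$ is linear for every $w\in W$.
\end{proposition}
\begin{proof}
We use induction on $n=\ell(w)$, for all initial sections of $\prec$ at once. Fix a reduced word $w=s_1\cdots s_n$. Its roots $\beta_j=s_1\cdots s_{j-1}\alpha_{s_j}$ are the elements of $\Inv(w)$. Let $X_k$ be the product of the $F_{s_j}^{\pm1}$ in which the exponent is $-1$ exactly for the $k$ smallest of these roots under $\prec$. Then $F_w^{Q(A)}$ is one of $X_0,\dots,X_n$. The complexes $X_0=F_w^+$ and $X_n=F_w^-$ are linear by Theorem \ref{thm:EW}(ii).

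Let $\beta=\beta_i$ be the $k$-th smallest root in $\Inv(w)$. Put
\[
Q=Q(\{\alpha:\alpha\prec\beta\}),\qquad \widetilde Q=Q(\{\alpha:\alpha\preceq\beta\}).
\]
These Borel sets differ only in that $\beta\in Q$ and $-\beta\in\widetilde Q$. We have
\[
X_{k-1}=F_w^Q=XF_{s_i}Y,\qquad X_k=F_w^{\widetilde Q}=XF_{s_i}^{-1}Y,
\]
where $X$ and $Y$ are the products of the factors before and after position $i$.

If $\alpha\in Q\cap\widetilde Q$, then $t_\beta\alpha\in\alpha+\mathbb R\beta$ lies in $Q$ or in $\widetilde Q$. It is different from $\pm\beta$, so it lies in both. Hence
\[
\eps_Q(t_\beta\alpha)=\eps_Q(\alpha)\qquad(\alpha\ne\pm\beta).
\]
Deleting $s_i$ gives a word for $t_\beta w$, whose roots are $\beta_j$ for $j<i$ and $t_\beta\beta_j$ for $j>i$. Their signs for $Q$ are therefore unchanged, and $XY\cong F^Q_{t_\beta w}$. This is linear by induction, since $\ell(t_\beta w)<n$.

So \eqref{eq:flip} applies to each pair $X_{k-1},X_k$. Going up from $X_0$ shows that every $X_k$ lies in $K^{\le0}$. Going down from $X_n$ shows that every $X_k$ lies in $K^{\ge0}$.
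\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
(i) By Propositions \ref{prop:J} and \ref{prop:sweep}, both objects $J_y(F'^{\,\pm}_x)$ are linear. We show that $J_y(B'_x)$ is linear by induction on the length of $x$ in $W_P$, using the truncation argument of \cite{GXZ26}.

Apply Theorem \ref{thm:EW}(ii) to $W_P$. It shows that $B'_x$ is an iterated extension of $F'^{\,+}_x$ and of objects $\Sigma^{1-i}B'_a[i]$ with $a<x$ and $i\ge1$. Hence $J_y(B'_x)\in K^{\le0}$. Likewise $B'_x$ is an iterated extension of $F'^{\,-}_x$ and of objects $\Sigma^{i-1}B'_a[-i]$. Hence $J_y(B'_x)\in K^{\ge0}$.

Write $C^P_{x,y}=\sum_wr_w(v)C_w$. Taking the class of the linear complex gives $r_w(-v)\in\Npos$. Consider the ring automorphism of $\cH$ with $v\mapsto-v$ and $H_s\mapsto-H_s$. It multiplies $C_w$ and $H_w^{P^+}$ by $(-1)^{\ell(w)}$. It multiplies $h'_{a,x}$ by $(-1)^{\ell(x)-\ell(a)}$, because lengths in $W_P$ and in $W$ have the same parity. So it multiplies $C^P_{x,y}$ by $(-1)^{\ell(xy)}$. Therefore $r_w(-v)=(-1)^{\ell(xy)-\ell(w)}r_w(v)$, as required.

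(ii) Choose $\rho^\vee\in V$ positive on $\Phi^+$, and put $\hat\alpha=\alpha/\alpha(\rho^\vee)$. If $\gamma=a\alpha+b\beta$ with $a,b>0$, then $\hat\gamma$ is a convex combination of $\hat\alpha$ and $\hat\beta$. So any structure of totally ordered vector space on $V^*$ gives a reflection order, by comparing the $\hat\alpha$.

Take the lexicographic order given by a spanning sequence of $V$ that starts with $\xi$. Then $\{\alpha\in\Phi^+:\alpha(\xi)<0\}$ and $\{\alpha\in\Phi^+:\alpha(\xi)\le0\}$ are initial sections. Hence $P_\xi$ is ordered.

Now let $|S|\le3$ and let $A$ be biclosed. The cones spanned by $A$ and by $\Phi^+\setminus A$ meet only in $0$. This is immediate in rank at most two, and it is \cite[Theorem 1.1]{BDH26} in rank three. So the cone spanned by $Q(A)$ contains no line, and by Zorn's lemma $Q(A)$ is positive for some total vector space order on $V^*$. Then $A$ is an initial section of the corresponding reflection order. Apply this to $A=\Phi^+\setminus P^\pm$.
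\end{proof}

\end{document}
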